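# The missing axioms of quantified modal logic without identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corsi asked in 2002 whether the free quantified modal logic Q°K with the Barcan formula is complete for decreasing domains. We show that it is not, and that no finite set of further schemes makes it complete. We prove the same for the tense logic Q°S4.t, answering a question of Bezhanishvili and Carai. We also show that Kripke's quantified B and S5 remain incomplete after the permutation principle is added. For all these logics we give explicit complete axiomatizations; for S5 one extra scheme suffices. The method is to eliminate the signatures from the nested sequents of Lyon and Orlandelli.

## 1. Introduction

Kripke [7] proposed axioms for quantified modal logic with varying domains, in a language with neither identity nor an existence predicate. Fine [4] showed that they do not yield the permutation principle $\forall x\forall yA\to\forall y\forall xA$; see also [5]. Adding this principle and allowing open formulas gives the systems now called Q°L. The best previous results on their completeness that I know are the following.

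- Corsi [3] proved that Q°K, Q°K+CBF and Q°K+CBF+BF are complete for arbitrary, increasing and constant domains respectively. Here BF is the Barcan formula and CBF its converse. She left open the remaining case [3, p. 1510]: **is Q°K+BF complete for decreasing domains?**
- Bezhanishvili and Carai [2] restated this problem. They embedded intuitionistic predicate logic in a tense logic Q°S4.t, proved that logic sound for increasing domains, and asked: **is Q°S4.t complete?**
- With identity in the language, decreasing domains have a complete axiomatization [3] and cut-free nested calculi [8, 9].
- The nearest incompleteness results concern the Barcan formula over the symmetric logic B [3], and systems with a primitive existence predicate [1]. Neither decides the two questions.

We answer both questions negatively, rule out every repair by finitely many schemes, and determine the missing axioms.

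Our starting point is the idea of Lyon and Orlandelli [8], used earlier for hypersequents by Tiu [12]. Each node of a nested sequent carries a *signature*, a collection of variables known to exist there, and only these may instantiate a quantifier at that node. With identity, membership in a signature is expressed by $\exists x(x=y)$. Without identity, a signature can do something that Kripke's axioms cannot imitate: it lets a variable instantiate a formula whose parameters were introduced *later, at another node*. Our counterexamples isolate this step, and our new axioms restore it.

## 2. Definitions and results

**Syntax.** Formulas are built from predicate letters of all arities and variables, using $\bot,\to,\forall$ and boxes. The modal language has one box $\Box$. The tense language has $\Box=\Box_F$ and $\Box_P$. We identify alphabetic variants, which are provably equivalent in all our systems. Substitution avoids capture.

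For a normal propositional logic L, the system Q°L has all substitution instances of theorems of L, the axioms

$$
\begin{array}{ll}
\text{(UI°)} & \forall y(\forall xA\to A(y/x)),\\
\text{(Dist)} & \forall x(A\to B)\to(\forall xA\to\forall xB),\\
\text{(Perm)} & \forall x\forall yA\to\forall y\forall xA,\\
\text{(Vac)} & A\to\forall xA\quad(x\text{ not free in }A),
\end{array}
$$

and the rules of modus ponens (MP), necessitation for each box (Nec), and generalization (Gen). The optional axioms are

$$
\text{(BF)}\ \ \forall x\Box A\to\Box\forall xA,\qquad
\text{(CBF)}\ \ \Box\forall xA\to\forall x\Box A,\qquad
\text{(NID)}\ \ \exists x\top .
$$

We freely use monotonicity of the quantifiers, replacement of equivalents, and the following consequence of Dist and Vac:

$$\forall y(G\to A)\to(\exists yG\to A)\qquad(y\text{ not free in }A).\tag{1}$$

The *one-way logics* are K, KD, KT, K4, KD4 and S4. For such an L, the tense logic L.t adds a normal box $\Box_P$ and the axioms $A\to\Box_F\Diamond_PA$ and $A\to\Box_P\Diamond_FA$. The *two-way logics* are these six tense logics together with KB, KDB, KTB, KB4 and S5. The system called Q°S4.t in [2] is, in our notation,

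$$\mathrm{BC}:=\text{Q°(S4.t)}+\text{NID}+\text{CBF}.$$

**Semantics.** A model $(W,R,U,D,I)$ consists of a frame $(W,R)$, a nonempty set $U$, domains $D_w\subseteq U$, and relations $I_w(P)\subseteq U^k$ for $k$-ary $P$. Assignments take values in $U$, and quantifiers at $w$ range over $D_w$. The box $\Box_P$ uses the converse of $R$. A model is *decreasing* if $wRv$ implies $D_v\subseteq D_w$, and *increasing* if it implies $D_w\subseteq D_v$.

A formula is *true in* a model if it holds at all worlds under all assignments. The three rules preserve this property. A system is *Kripke complete* if its theorems are exactly the formulas valid in some class of structures $(W,R,U,D)$. Such a structure validates BF, CBF or NID exactly when its domains are decreasing, increasing or nonempty, respectively; see [2, §3].

**Schemes.** A *scheme* is a formula $S$. Its *arity* is the largest arity of its predicate letters. An *instance* $S^\theta$ replaces each atom $P\bar y$ by $\theta_P(\bar y/\bar x)$, where $\theta_P$ is a formula with distinguished variables $\bar x$. The other free variables of the $\theta_P$ are *parameters*, and the bound variables of $S$ are chosen distinct from them. For example, BF is a scheme of arity 1 and modal depth 1. One may also first substitute for the free variables of $S$. This preserves validity, arity and modal depth, so we ignore it in the lower bounds.

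Let $\boxdot A$ be $A\wedge\Box A$ in the modal language and $A\wedge\Box_FA\wedge\Box_PA$ in the tense language. Write $[n]A$ for $\boxdot^nA$. With $\bar y=y_1,\dots,y_n$, define

$$\beta_n:=\quad \Diamond\exists x\,Qx\ \wedge\ \forall x\exists\bar y\,\Box(Qx\to Px\bar y)\ \to\ \exists\bar y\,\Diamond\exists x\,Px\bar y,$$

$$\pi_n:=\quad [n]\forall x[n]\forall y[n]Pxy\ \to\ \forall y[n]\forall x\,Pxy .$$

**Theorem 1.** Let L be valid on a frame $(W,R)$ that has an edge $wRv$ with no path of length $\ge0$ from $v$ to $w$. Let $n\geq1$. Then $\beta_n$ is true in all decreasing models. It is not derivable in Q°L+NID extended by all schemes of arity at most $n$ that are true in all decreasing models on $(W,R)$ with nonempty domains.

In particular, for every one-way L, the system Q°L+BF is Kripke incomplete, and the logic of decreasing models on L-frames is not axiomatizable by schemes of bounded arity. The same holds with NID and nonempty domains.

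**Theorem 2.** Every $\pi_n$ is true in all tense models and in all modal models on symmetric frames.

(a) Q°S5+NID does not prove $\pi_1$. Hence Q°L is Kripke incomplete whenever $\mathrm{KB}\subseteq \mathrm L\subseteq\mathrm{S5}$.

(b) Let L be KB, KDB, KTB or one of the six tense logics. Let $\mathcal K$ be the class of models on L-frames, optionally restricted to nonempty domains and, in the tense case, optionally to increasing domains. Then $\pi_{2m+2}$ is not derivable in Q°L+NID extended by all $\mathcal K$-valid schemes of modal depth at most $m$.

In particular, BC does not prove $\pi_4$ and is Kripke incomplete, and no class in (b) is axiomatizable by finitely many schemes.

Kripke's original quantified B and S5 are contained in Q°S5, so (a) applies to them too.

**Theorem 3.** For one-way L, the system Q°L+BF together with the axioms (W) of Section 6 is sound and complete for decreasing models on L-frames. Adding NID gives the logic of those with nonempty domains.

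**Theorem 4.** For two-way L, the system Q°L together with the schemes $\pi_n$ ($n\ge1$) is sound and complete for models on L-frames. Adding CBF, NID or both gives the logic of the corresponding domain conditions.

Thus $\mathrm{BC}+\{\pi_n:n\ge1\}$ is complete for the semantics of [2]. In S5 we have $[n]A\leftrightarrow\Box A$ for $n\ge1$, so Q°S5 is completed by the single scheme

$$\Box\forall x\Box\forall y\Box A\to\forall y\Box\forall xA .$$

## 3. Proof of Theorem 1

**Validity.** Suppose the antecedent of $\beta_n$ holds at a world $s$ of a decreasing model. Take a successor $t$ and $a\in D_t$ with $Qa$ at $t$. Since $a\in D_s$, there is a tuple $\bar b$ in $D_s$ with $\Box(Qa\to Pa\bar b)$ at $s$. Then $Pa\bar b$ holds at $t$, and so does $\exists xPx\bar b$. This last step is the use of a signature described in the introduction: $a$ was chosen before $\bar b$.

**The countermodel.** Let $V$ be the set of worlds reachable from $v$, including $v$. It is closed under $R$, and $w\notin V$. Put $\Omega=\mathbb N\times\{0,\dots,n\}$ and $U=\Omega\cup\{*\}$. Call the sets $\{i\}\times\{0,\dots,n\}$ *blocks*. Define a model $M$ on $(W,R)$ as follows.

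- At $u\in V$: the domain is $\{*\}$, $Q$ holds of everything, and $P(e_0,\dots,e_n)$ holds iff $\{e_0,\dots,e_n\}$ is a block.
- At $u\notin V$: the domain is $\Omega$, and $P$ and $Q$ are empty.

All other letters are empty everywhere.

The antecedent of $\beta_n$ holds at $w$, because $wRv$ and every element of $\Omega$ lies in a block. The consequent fails, because $*$ lies in no block. As $M$ is an ordinary model with nonempty domains, Q°L+NID is true in it. The underivability claim therefore follows from the next lemma.

**Lemma 5.** Let $S$ have arity at most $n$ and be true in all decreasing models on $(W,R)$ with nonempty domains. Then every instance of $S$ is true in $M$.

*Proof.* Fix an instance $S^\theta$ and an assignment $g$. Let $M'$ have the frame and domains of $M$, and interpret each letter $P'$ of $S$ by

$$I'_u(P')=\{\bar e: M,u,g[\bar e/\bar x]\models\theta_{P'}\}.$$

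By the usual substitution lemma, $M,u,g\models S^\theta$ iff $M',u,g\models S$.

Choose a block $b$ containing no $g$-value of a parameter, and choose $d\in b$. Let $\rho:U\to U$ send $d$ to $*$ and fix everything else.

*Step 1.* Suppose $u\in V$ and the values of $h$ on the free variables of $G$ do not cover $b$. Then

$$M,u,h\models G\iff M,u,\rho h\models G .$$

We use induction on $G$. An atom without the value $d$ is unaffected. A $P$-atom with the value $d$ is false on the left because $b$ is not covered, and on the right because $*$ is in no block. The other atoms do not depend on their arguments. Boxes stay inside $V$. A quantifier in $V$ introduces only the value $*$, which preserves the hypothesis.

*Step 2.* A tuple of length at most $n$, together with the parameter values, cannot cover $b$. Also $\rho$ fixes the parameter values. So for $u\in V$ and each letter $P'$ of $S$,

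$$\bar e\in I'_u(P')\iff\rho\bar e\in I'_u(P').\tag{2}$$

*Step 3.* Obtain $M''$ from $M'$ by changing the domain of every $u\in V$ to $\{d\}$. No edge leaves $V$, so $M''$ is decreasing, with nonempty domains.

Let $G$ be a formula in the letters of $S$. For $u\in V$ and $\rho h=\rho h'$, induction on $G$ gives

$$M',u,h\models G\iff M'',u,h'\models G .$$

The atomic case is (2), and the quantifier case uses $\rho(*)=\rho(d)$.

A second induction gives $M',u,h\models G\iff M'',u,h\models G$ for all $u\in W$. Worlds in $V$ have just been treated, and at the other worlds the two models have the same domains and relations.

Since $S$ is true in $M''$, it is true in $M'$. Hence $S^\theta$ holds everywhere in $M$ under $g$. ∎

For the last assertions of Theorem 1, take the reflexive two-element chain, which is a frame for every one-way logic. BF has arity 1, so Q°L+BF+NID does not prove $\beta_1$. But every structure validating BF is decreasing, and so validates $\beta_1$. Likewise, valid schemes of arity at most $n$ never yield $\beta_n$. ∎

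Since $M$ is an ordinary model, adding rules that preserve truth in every model does not help. This includes the extended Barcan rule of [3, 9].

## 4. Proof of Theorem 2

*Distance* means distance in the undirected graph of $R$. In a tense or symmetric model, $[n]A$ says that $A$ holds at all worlds within distance $n$.

Suppose the antecedent of $\pi_n$ holds at $w$. Let $e\in D_w$, let $u$ be within distance $n$ of $w$, and let $e'\in D_u$. In the antecedent, go to $u$ and take $x=e'$, return to $w$ and take $y=e$, then go to $u$ again. This gives $Pe'e$ at $u$. So $\pi_n$ is valid.

For underivability we use a nonstandard quantifier, as in the independence proofs [4, 5]. Ours must, however, satisfy Perm.

**The limit model.** Fix a frame, symmetric in the modal case, with two distinct worlds $w_a,w_b$. Let

$$U=\{*\}\cup\{a_i:i\in\mathbb N\}\cup\{b_i:i\in\mathbb N\},$$

a disjoint union of three *sorts*. Put $a_i\prec b_j$ iff $i<j$, with no other pairs related. At every world, let $P(e,e')$ hold iff $e'\not\prec e$. Other letters are empty.

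In the *limit model* $\mathfrak L$, connectives and boxes have their usual clauses. The formula $\forall xG$ holds at $u$ under $h$ iff both of the following hold:

- $G$ holds at $u$ under $h[*/x]$;
- if $u=w_c$ with $c\in\{a,b\}$, then $G$ holds at $u$ under $h[c_i/x]$ for all sufficiently large $i$.

The usual inductions show that truth depends only on free variables and respects substitution of variables. MP, Nec and Gen preserve truth in $\mathfrak L$. All instances of propositional formulas valid on the frame are true in $\mathfrak L$.

If $w_b$ is within distance $n$ of $w_a$, then **$\pi_n$ fails at $w_a$**. Indeed, for any fixed $e$ we have $*\not\prec e$, $b_i\not\prec e$ for all $i$, and $a_i\not\prec e$ for all large $i$. Thus $\forall y[n]Pxy$ is true in $\mathfrak L$, and so is the antecedent of $\pi_n$. But for each value $y=a_i$, the formula $\forall xPxy$ fails at $w_b$. So the consequent fails at $w_a$.

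Call assignments $h,h'$ *alike* on a finite set $X$ of variables if they give each variable in $X$ values of the same sort, and $h(x)\prec h(y)\iff h'(x)\prec h'(y)$ for all $x,y\in X$.

**Lemma 6.** Assignments alike on the free variables of $G$ give $G$ the same truth value at each world of $\mathfrak L$.

*Proof.* Use induction on $G$. For the quantifier step, suppose $h,h'$ are alike on $X$. Then $h[*/x]$ and $h'[*/x]$ are alike on $X\cup\{x\}$. So are $h[c_i/x]$ and $h'[c_i/x]$, once $i$ exceeds all indices in $h(X)\cup h'(X)$. The other steps are immediate. ∎

Call an ordinary model on our frame *simple* if one of $w_a,w_b$ has a domain of the form $\{*,e\}$ and every other world has domain $\{*\}$.

**Lemma 7.** Suppose no world is within distance $m$ of both $w_a$ and $w_b$. If $S$ has modal depth at most $m$ and is true in all simple models, then every instance of $S$ is true in $\mathfrak L$.

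*Proof.* Fix $S^\theta$, a world $w$ and an assignment $g$. Choose $c\in\{a,b\}$ so that the distinguished world other than $w_c$ is not within distance $m$ of $w$. Let $F$ be the set of $g$-values of the parameters and the free variables of $S$. Choose $i$ larger than all indices in $F$.

Let $M$ be the simple model with $D_{w_c}=\{*,c_i\}$ and

$$I_u(P')=\{\bar e:\mathfrak L,u,g[\bar e/\bar x]\models\theta_{P'}\}.$$

We claim that

$$\mathfrak L,u,h\models G^\theta\iff M,u,h\models G$$

whenever $G$ is a subformula of $S$, the world $u$ is within distance $m-\operatorname{depth}(G)$ of $w$, and $h$ agrees with $g$ on the parameters and sends the free variables of $G$ into $F\cup\{*,c_i\}$.

We use induction on $G$. Atoms, connectives and boxes are immediate. At a relevant world other than $w_c$, both quantifiers test only $*$.

It remains to treat $G=\forall xG_1$ at $w_c$. For every $j\ge i$, the assignments $h[c_j/x]$ and $h[c_i/x]$ are alike on the free variables of $G_1^\theta$. This is because $i$ exceeds the indices in $F$ and elements of one sort are unrelated by $\prec$. By Lemma 6, the limit quantifier amounts to testing $*$ and $c_i$, and the induction hypothesis applies.

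Taking $G=S$, $u=w$ and $h=g$ proves the lemma. ∎

The four quantifier axioms and NID are instances of schemes of modal depth 0 that are true in all simple models. For example, UI° comes from $\forall y(\forall xPxy\to Pyy)$. Since $w_a\ne w_b$, Lemma 7 applies with $m=0$. Hence **Q°L+NID is true in $\mathfrak L$ whenever L is valid on the frame.**

For (a), take $W=\{w_a,w_b\}$ with the universal relation. Then Q°S5+NID is true in $\mathfrak L$ and $\pi_1$ is not. Every structure validating KB is symmetric and so validates $\pi_1$. Incompleteness follows.

For (b), take $W=\{0,\dots,2m+2\}$, with $w_a=0$ and $w_b=2m+2$.

- In the modal case, put $iRj$ iff $|i-j|\le1$. This frame is reflexive and symmetric.
- In the tense case, put $iRj$ iff $i=j$, or $i$ is odd and $|i-j|=1$. This is a partial order in which $w_a,w_b$ are maximal, so its simple models are increasing.

In both cases the simple models belong to $\mathcal K$. By Lemma 7, all instances of $\mathcal K$-valid schemes of depth at most $m$ are true in $\mathfrak L$, whereas $\pi_{2m+2}$ is not. Since CBF has depth 1, the case $m=1$ gives $\mathrm{BC}\nvdash\pi_4$. ∎

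## 5. Trees with signatures

Read upwards, the calculi of [8] create nodes, put fresh variables into signatures, and instantiate universal formulas with signature variables. For decreasing domains they also copy signature variables from child to parent. We now record these data and omit the propositional reasoning. The ordering condition below is the usual eigenvariable condition, as in expansion proofs [10].

A *plan* starts from a root and performs a finite or infinite sequence of steps of two kinds.

- Attach a new child $u$ to an existing node. Label it with a diamond $\Diamond_u$ of the language and a formula $B_u$.
- Introduce a new variable $y$ at an existing node $t_y$. Label it with a formula $\exists xB_y$.

A variable introduced at a step must not be free in the label of that step or of any earlier step. We write $Y$ for the set of introduced variables.

The *local signature* of a node $t$ is $\{y:t_y=t\}$. Its *cumulative signature* is $\{y:t_y\text{ is }t\text{ or a descendant of }t\}$. We write $X_t$ for the cumulative signature in the setting of Theorem 3, and for the local signature in the setting of Theorem 4.

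Given a finite plan and a formula $e(y)$ for each $y\in Y$, define from the leaves towards the root

$$
F_t^e:=\bigwedge_{y\in X_t}e(y)\ \wedge\bigwedge_{t_y=t}\bigl(\exists xB_y\to B_y(y/x)\bigr)\ \wedge\bigwedge_{u\text{ child of }t}\bigl(\Diamond_uB_u\to\Diamond_u(B_u\wedge F_u^e)\bigr).
$$

Write $F^e$ for the formula at the root. For a finite set $\Phi$ of formulas of the form $\forall xC$, put

$$e_\Phi(y):=\ \exists x\top\to\bigwedge_{\forall xC\in\Phi}\bigl(\forall xC\to C(y/x)\bigr),$$

and write $F^\Phi_t$ and $F^\Phi$ when $e=e_\Phi$. There is no ordering condition on $\Phi$: its members may contain any variables of $Y$.

**Lemma 8.** Let $H$ be one of the systems of Theorem 3 or 4, and let $A$ be valid in the corresponding class of models. Let $Z$ be a finite nonempty set containing the free variables of $A$. Then there are a finite plan with $Y\cap Z=\varnothing$ and a finite $\Phi$ with free variables in $Y\cup Z$ such that $H\vdash F^\Phi\to A$.

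*Proof.* We use a Henkin construction, which needs neither (W) nor the $\pi_n$.

By dovetailing, build an infinite plan with variable set $Y_\infty$ disjoint from $Z$ and with the following properties. Put $U=Z\cup Y_\infty$, and call a formula a *$U$-formula* if its free variables lie in $U$. All labels are $U$-formulas. Every node has a child for each pair of a diamond and a $U$-formula. At every node a variable is introduced for each $U$-formula $\exists xB$.

Choose increasing finite sets $\Phi_j$ that exhaust the $U$-formulas of the form $\forall xC$, where $\Phi_j$ uses only free variables from $Z$ and the first $j$ steps. Let $F_t^j$ be $F_t^{\Phi_j}$ for the plan consisting of the first $j$ steps. It is defined for all large $j$, and induction on the tree gives $\vdash F_t^{j+1}\to F_t^j$.

Suppose that no formula $F^j_{\rm root}\to A$ is provable. Then $\neg A$ together with all the $F^j_{\rm root}$ is consistent. Extend this set to a maximal $H$-consistent set $\Gamma_{\rm root}$ of $U$-formulas, and call the root *live*.

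Suppose $t$ is live and $\Gamma_t$ contains all the $F^j_t$. Call a child $u$ live if $\Diamond_uB_u\in\Gamma_t$. In that case $\Diamond_u(B_u\wedge F_u^j)\in\Gamma_t$ for all large $j$. As the $F_u^j$ increase in strength, the set

$$\{G:\Box_uG\in\Gamma_t\}\cup\{B_u\}\cup\{F_u^j:j\text{ large}\}$$

is consistent. Extend it to a maximal consistent set $\Gamma_u$ of $U$-formulas. Let $W$ be the set of live nodes. From now on signatures refer to the infinite plan.

*Domains and accessibility for Theorem 3.* Put $D_t=X_t$ if $\exists x\top\in\Gamma_t$, and $D_t=\varnothing$ otherwise. Put $tRs$ iff $\{G:\Box G\in\Gamma_t\}\subseteq\Gamma_s$ and $D_s\subseteq D_t$. The domains are then decreasing. If $u$ is a live child of $t$, then $tRu$, because $X_u\subseteq X_t$ and BF yields $\Diamond\exists x\top\to\exists x\top$.

*Domains and accessibility for Theorem 4.* Put

$$D_t=\{y\in U:\ (\forall xC\to C(y/x))\in\Gamma_t\text{ for every $U$-formula }\forall xC\},$$

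and put $tRs$ iff $\{G:\Box G\in\Gamma_t\}\subseteq\Gamma_s$. In the tense case this is equivalent, as usual, to $\{G:\Box_PG\in\Gamma_s\}\subseteq\Gamma_t$. So every live child is accessible from its parent in the direction of its diamond.

If CBF is present, then UI°, Nec and CBF give $\vdash\forall v\Box(\forall xC\to C(v/x))$ for fresh $v$. Instantiating $v$ with $y\in D_t$ shows that $tRs$ implies $D_t\subseteq D_s$.

*Both cases.* The axioms T, 4 and B, when present, make $R$ reflexive, transitive and symmetric respectively, by the standard arguments. The extra condition $D_s\subseteq D_t$ in the first case preserves reflexivity and transitivity. Axiom D gives each live node a live child labelled $\top$, so $R$ is serial. Thus $(W,R)$ is an L-frame.

If $\exists x\top\in\Gamma_t$, then $\varnothing\neq X_t\subseteq D_t$; in the second case this uses the conjuncts $e_{\Phi_j}(y)$. So NID gives nonempty domains. Moreover,

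$$\forall xC\in\Gamma_t\iff C(y/x)\in\Gamma_t\text{ for all }y\in D_t.\tag{3}$$

The forward implication follows from the conjuncts $e_{\Phi_j}(y)$ in the first case, and from the definition of $D_t$ in the second. For the converse, suppose $\exists x\neg C\in\Gamma_t$. Then $\exists x\top\in\Gamma_t$. The variable $y$ introduced at $t$ for $\exists x\neg C$ therefore lies in $D_t$, and $\neg C(y/x)\in\Gamma_t$.

Put $I_t(P)=\{\bar y:P\bar y\in\Gamma_t\}$, and take an assignment that is the identity on $U$. By induction, a $U$-formula holds at $t$ iff it belongs to $\Gamma_t$. The quantifier case is (3), and diamonds are witnessed by live children. So $A$ fails at the root, contradicting its validity. ∎

## 6. Proof of Theorem 3

For every finite plan with cumulative signatures and variables $y_1,\dots,y_k$, and every finite $\Phi$, we take the axiom

$$\exists x\top\to\exists y_1\cdots\exists y_k\,F^\Phi.\tag{W}$$

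**Soundness.** Fix a decreasing model, an assignment, and a world $w$ with $D_w\ne\varnothing$. Following the steps of the plan, we choose values for its variables and a partial map $\iota$ from nodes to worlds. Start with $\iota(\mathrm{root})=w$.

- Suppose a child $u$ is attached to $t$. If $\iota(t)$ is defined and satisfies $\Diamond B_u$, let $\iota(u)$ be a successor satisfying $B_u$. Otherwise leave $\iota(u)$ undefined.
- Suppose $y$ is introduced at $t$. Let $s_y$ be the last node on the path from the root to $t$ whose image is defined and has nonempty domain. Choose the value of $y$ in $D_{\iota(s_y)}$. If $\iota(t)$ is defined and satisfies $\exists xB_y$, then $s_y=t$, and we choose a witness.

By the ordering condition, later choices do not change the truth of the formulas used at earlier steps. All chosen values lie in $D_w$.

Suppose $y\in X_t$, $\iota(t)$ is defined, and $D_{\iota(t)}\neq\varnothing$. Then $s_y$ is $t$ or a descendant of $t$, so the value of $y$ lies in $D_{\iota(t)}$. Thus $e_\Phi(y)$ holds at $\iota(t)$, whatever the values of the other variables. If $D_{\iota(t)}$ is empty, $e_\Phi(y)$ holds there trivially.

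By induction from the leaves, $F_t^\Phi$ holds at $\iota(t)$ whenever $\iota(t)$ is defined. At the root this gives (W).

**Completeness.** Let $A$ be valid. Lemma 8 gives $\vdash F^\Phi\to A$, with no plan variable free in $A$. By Gen and (1), $\vdash\exists y_1\cdots\exists y_kF^\Phi\to A$. So (W) gives

$$\vdash\exists x\top\to A.$$

It remains to treat the empty domain. We show $\vdash\forall x\bot\to F_t^\Phi$ by induction from the leaves. The formula $\forall x\bot$ refutes the antecedents of the first two groups of conjuncts. It also implies $\forall x\Box\bot$, hence $\Box\forall x\bot$ by BF, and hence $\Box F_u^\Phi$ for each child $u$. This gives the third group.

Therefore $\vdash\forall x\bot\to A$, and so $\vdash A$. ∎

## 7. Proof of Theorem 4

Soundness follows from Section 4. Let $\vdash$ denote provability in one of the systems of Theorem 4. Its theorems are closed under substitution of variables, by induction on derivations. Each diamond $\Diamond$ has a converse box $\blacksquare$ with $\vdash G\to\blacksquare\Diamond G$ and $\vdash\Diamond\blacksquare G\to G$. In the symmetric case $\blacksquare=\Box$. It follows that $\vdash\neg G\to[n]\neg[n]G$ for every $n$.

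Let $A$ be valid. Fix $Z$, a plan with $Y=\{y_1,\dots,y_k\}$, and $\Phi$ as in Lemma 8. We first show that any formula behaving like an existence predicate lets us remove the signatures. We then construct a sufficiently good substitute for such a predicate.

### 7.1 Removing the signatures

**Lemma 9.** There is a number $r$, depending only on the plan, with the following property. Let $E(v)$ be a formula whose free variables other than $v$ lie in $Z$, and suppose $\vdash\forall vE(v)$. Put

$$J:=\bigwedge_{y\in Y}\ \bigwedge_{\forall xC\in\Phi}\bigl(E(y)\wedge\forall xC\to C(y/x)\bigr).$$

Then $A$ can be derived from $J$ and theorems, using MP and at most $r$ applications in total of Nec and of Gen on variables in $Y$.

*Proof.* Let $\Xi[\cdot]$ be a context built from a hole by the operations $C\wedge\cdot$, $C\vee\cdot$ and diamonds, with $d$ diamonds above the hole. Suppose $y$ is free neither in $\Xi$ nor in $B$. We claim that

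$$\text{from }\ \Xi[G]\to B\ \text{ one can derive }\ \Xi[\exists yG]\to B\tag{4}$$

using theorems, MP, one Gen on $y$, and $2d$ applications of Nec.

This is the familiar residuation argument of tense logic (cf. [6]), by induction on $\Xi$.

- For the hole, use Gen and (1).
- For $C\wedge\Xi'$, apply the induction hypothesis to $\Xi'[G]\to(C\to B)$.
- For $C\vee\Xi'$, keep $C\to B$ and apply the hypothesis to $\Xi'[G]\to B$.
- For $\Diamond\Xi'$, one Nec gives $\Xi'[G]\to\blacksquare B$. Apply the hypothesis, and return with one more Nec.

Now put $e(y):=\exists x\top\to E(y)$. The formula $J$ propositionally implies $e(y)\to e_\Phi(y)$ for each $y\in Y$. Using one Nec per non-root node, we derive $F^e\to F^\Phi$, and hence $F^e\to A$.

Let $G_j$ be the formula $F^e$ for the first $j$ steps of the plan, so that $G_0=\top$. It suffices to pass from $G_j\to A$ to $G_{j-1}\to A$.

If step $j$ attaches a child, its new conjunct is the theorem $\Diamond_uB_u\to\Diamond_u(B_u\wedge\top)$. So $G_j\leftrightarrow G_{j-1}$ is a theorem.

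Suppose step $j$ introduces $y$. Since signatures are local, there is a context $\Xi$ as above with

$$\vdash G_{j-1}\leftrightarrow\Xi[\top],\qquad
\vdash G_j\leftrightarrow\Xi\bigl[e(y)\wedge(\exists xB_y\to B_y(y/x))\bigr].$$

By the ordering condition and the assumption on $E$, the variable $y$ is not free in $\Xi$. Put

$$\Lambda:=E(y)\wedge(\exists xB_y\to B_y(y/x)).$$

The formula $\forall x\bot\vee\Lambda$ provably implies the formula in the second hole. So we obtain $\Xi[\forall x\bot\vee\Lambda]\to A$, and then by (4)

$$\Xi[\forall x\bot\vee\exists y\Lambda]\to A.$$

Distinguishing the cases $\exists xB_y$ and $\neg\exists xB_y$, and using Vac in the second, gives $\vdash\exists x\top\to\exists y(\exists xB_y\to B_y(y/x))$. Together with $\vdash\forall yE(y)$, this shows that $\forall x\bot\vee\exists y\Lambda$ is a theorem. Hence we obtain $G_{j-1}\to A$.

If the tree has $q$ nodes, $r=q+k(2q+1)$ suffices. ∎

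### 7.2 Provability under nearby quantifiers

For $y\notin Z$, define

$$\forall^+y\,G:=\forall yG\wedge\bigwedge_{z\in Z}G(z/y),\qquad \Pi_ny\,G:=[n]\forall^+y[n]G .$$

This is a bounded version of the familiar simulation of quantification over possible objects by boxes and quantifiers; see Fine's postscript to [11].

Both operators preserve theorems and distribute over implication. We have $\vdash\Pi_{n+1}yG\to\Pi_nyG$. Since $Z\neq\varnothing$, we also have $\vdash\forall^+yG\leftrightarrow G$ when $y$ is not free in $G$.

The scheme $\pi_n$ remains provable with $\forall^+$ in place of $\forall$. Indeed, its antecedent and consequent split into the following conjuncts, for $z,z'\in Z$.

| Antecedent | Consequent |
|---|---|
| $[n]\forall x[n]\forall y[n]G$ | $\forall y[n]\forall xG$ |
| $[2n]\forall y[n]G(z/x)$ | $\forall y[n]G(z/x)$ |
| $[n]\forall x[2n]G(z'/y)$ | $[n]\forall xG(z'/y)$ |
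| $[3n]G(z/x,z'/y)$ | $[n]G(z/x,z'/y)$ |

The first row is $\pi_n$, and the others follow from $\vdash[n]B\to B$. Apply this version of $\pi_{2n}$ to $[n]G$ and prefix $[n]$. By monotonicity we get the *swap law*

$$\vdash\Pi_{3n}x\,\Pi_{3n}y\,G\to\Pi_ny\,\Pi_nx\,G.\tag{5}$$

This is the only use of the new axioms.

Choose a further fresh variable $y_0$. Write $\vdash_nG$ for

$$\vdash\Pi_ny_0\,\Pi_ny_1\cdots\Pi_ny_k\,G.$$

By (5), one variable can be moved to or from the innermost position of this prefix at the cost of dividing the index by $3^k$. Put $n^+=2\cdot9^k(n+1)$.

**Lemma 10.**

(a) Every theorem $G$ satisfies $\vdash_nG$. The relation $\vdash_n$ is closed under MP, and $\vdash_{n+1}G$ implies $\vdash_nG$.

(b) If $\vdash_{n^+}G$, then $\vdash_n\Box G$ for each box, and $\vdash_n\forall y_iG$ for $0\le i\le k$.

(c) If $N=3^kn$ and $v\notin Z\cup\{y_0,\dots,y_k\}$, then $\vdash_n\Pi_NvG\to G(y_i/v)$ for every $G$ and $i$.

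(d) If $\vdash_0A$, then $\vdash A$.

*Proof.* Parts (a) and (d) follow from the properties of $\forall^+$ and $\Pi_n$ just listed. For (d), recall that the free variables of $A$ lie in $Z$.

(b) For boxes, use $\vdash[n+1]G\to[n]\Box G$ inside the innermost quantifier.

For $\forall y_i$, put $p=3^kn$ and let $\bar y'$ list the variables of the prefix other than $y_i$. Moving $y_i$ innermost gives $\vdash\Pi_{2p}\bar y'\,\Pi_{2p}y_iG$. Now $\Pi_{2p}y_iG$ implies $[2p]\forall y_iG$. The latter is equivalent to $\Pi_py_i\forall y_iG$, whose outer quantifier is vacuous. Thus $\vdash\Pi_p\bar y'\,\Pi_py_i\forall y_iG$. Moving $y_i$ back gives $\vdash_n\forall y_iG$.

(c) Put $y=y_i$ and $\Psi=\forall^+v[N]G$, so that $\Pi_NvG=[N]\Psi$. We have

$$\vdash\forall^+y\bigl(\Psi\to[N]G(y/v)\bigr).$$

Here the $\forall y$ conjunct follows from UI°, and the conjuncts for $z\in Z$ are tautologies. Also

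$$\vdash(\Psi\to[N]B)\to[N]([N]\Psi\to B)$$

for every $B$, because both $[N]B$ and $\neg\Psi$ imply the consequent. For $\neg\Psi$ this uses $\vdash\neg\Psi\to[N]\neg[N]\Psi$.

Combining these facts and applying Nec gives $\vdash\Pi_Ny(\Pi_NvG\to G(y/v))$. Prefix $\Pi_N\bar y'$ and move $y$ to its place. ∎

### 7.3 A substitute for the existence predicate

We imitate $\exists x(x=v)$, replacing identity by indiscernibility in the manner of Hilbert–Bernays and Quine. The construction is not circular, because the number $r$ of Lemma 9 does not depend on $E$.

Put $n_0=0$, $n_{j+1}=n_j^+$ and $N=3^kn_{r+1}$. Write the members of $\Phi$ as $\forall xC_l(x,\bar y)$, where $\bar y=y_1,\dots,y_k$ and variables from $Z$ are not displayed. With distinct fresh variables $x,v,v_1,\dots,v_k$, define

$$\Theta(x,v):=\Pi_Nv_1\cdots\Pi_Nv_k\bigwedge_l\bigl(C_l(x,\bar v)\to C_l(v,\bar v)\bigr),\qquad E(v):=\exists x\,\Theta(x,v).$$

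The free variables of $E$ other than $v$ lie in $Z$. The formula $\Theta(v,v)$ is a theorem, and $\forall v(\forall x\neg\Theta(x,v)\to\neg\Theta(v,v))$ is an instance of UI°. Hence $\vdash\forall vE(v)$, and Lemma 9 applies to $E$.

Apply Lemma 10(c) $k$ times, instantiating $v_1,\dots,v_k$ by $y_1,\dots,y_k$. By Lemma 10(a), for all $l$ and $1\le i\le k$,

$$\vdash_{n_{r+1}}\ \Theta(y_0,y_i)\to\bigl(C_l(y_0,\bar y)\to C_l(y_i,\bar y)\bigr).$$

Generalize on $y_0$ by Lemma 10(b). Since $y_0$ is not free in $C_l(y_i,\bar y)$, Dist and (1) give

$$\vdash_{n_r}\ E(y_i)\wedge\forall xC_l(x,\bar y)\to C_l(y_i,\bar y).$$

Thus $\vdash_{n_r}J$.

Finally, follow the derivation of $A$ from $J$ supplied by Lemma 9. By Lemma 10(a) and (b), after $j$ applications of Nec or Gen, every line $G$ obtained so far satisfies $\vdash_{n_{r-j}}G$. There are at most $r$ such applications, so $\vdash_0A$. Lemma 10(d) gives $\vdash A$. ∎
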